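\documentclass[12pt]{iopart}
\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\wb}{\bar\omega}
\newcommand{\acot}{\mathop{\mathrm{arccot}}}

\begin{document}

\title[How Much Energy Loss Survives at High Opacity?]{How Much Energy Loss Survives at High Opacity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radiative energy loss and the nuclear modification factor are studied to all
orders in opacity, for Yukawa scattering in a medium of arbitrary profile and
without a cut on the gluon transverse momentum. We show that every order beyond
the first integrates to zero over the gluon energy. For soft gluons, the
fractional loss $\delta$ and its first-order (GLV) value $\delta_1$ satisfy
$4\ab(1-e^{-\delta_1/4\ab})\le\delta\le\delta_1$ at every energy and opacity,
where $\ab=\alpha_sC_R/\pi$. Two-sided bounds on $R_{AA}$ follow, so that a
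first-order fit gives a lower limit on the opacity. The logarithmic high-$p_T$
tail is obtained with its exact constant and its leading correction. For a
uniform medium and a fixed power-law spectrum, exact $x_T$ scaling holds if and
only if $L/\lambda_g$ is unchanged and $\mu^2L$ grows as $\sqrt{s}$.
\end{abstract}

\section*{Introduction}

Hadron production at large $p_T$ is strongly reduced in central nuclear
collisions, and medium-induced gluon radiation~\cite{BDMPS,Zakharov,GLV} is the
standard explanation. At the LHC the nuclear modification factor, $R_{AA}(p_T)$,
rises toward unity at a few hundred GeV/c~\cite{CMS}. Barnaf\"oldi
{\it et al}~\cite{source} anticipated a weakening of this kind from the
logarithmic tail of the Gyulassy-L\'evai-Vitev (GLV) energy loss. They also found
approximate $x_T$ scaling between RHIC and LHC, and inferred an opacity
$L/\lambda_g\approx10\pm2$ for central $PbPb$ collisions. Their calculation keeps
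only the first order in opacity, and its error at such opacities was not
controlled.

The resummed spectrum has since been computed
numerically~\cite{CHG,FV,AAD} and approximated by expansions adapted to different
gluon energies~\cite{IOE,ITT}. Most recently, Rodr\'{\i}guez Calvo~\cite{RC}
wrote it as a Poisson average of Arnold's harmonic-oscillator
formula~\cite{Arnold1} and evaluated the average by Monte Carlo sampling. Higher
orders have been seen numerically to change the mean loss very
little~\cite{GLV,Wicks}. Building on Zakharov's analysis~\cite{Zakharov2},
Arnold~\cite{Arnold2} showed at leading-logarithmic accuracy that multiple soft
and single hard scatterings add up to the first-order result. To our knowledge,
neither an exact form of this statement nor a bound on its error has been given.

In this paper we derive both, starting from the representation of
Ref.~\cite{RC}. We first bracket the all-order loss by explicit functions of the
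first-order one. We then obtain sum rules and a remainder estimate for the whole
opacity series, which fix the high-energy tail beyond the leading logarithm.
Finally we carry these results over to $R_{AA}$ and determine when it scales
with $x_T$.

\section*{Jet Quenching to All Orders in Opacity}

A massless parton is produced at $t=0$ and crosses a medium of length $L$. The
gluon mean free path $\lambda_g(t)$ and the screening mass $\mu(t)$ are
arbitrary, provided that $1/\lambda_g$, $\mu$ and $1/\mu$ are bounded. The
coupling is fixed. We write
\begin{equation}
\fl \ab=\frac{\alpha_sC_R}{\pi},\qquad \chi=\int_0^L\frac{\dd t}{\lambda_g},\qquad
b(t)=\frac{\mu^2(t)\,t}{2},\qquad \wb=\sup_t b(t).
\end{equation}
For a uniform medium $\chi=L/\lambda_g$ and $\wb=\mu^2L/2$. Let
$S(\omega)=\omega\,\dd I/\dd\omega$ be the induced soft-gluon spectrum of
Refs.~\cite{BDMPS,Zakharov}, integrated over all transverse momenta. The mean
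and fractional energy losses are
\begin{equation}
\Delta E(E)=\int_0^E\dd\omega\,S(\omega),\qquad \delta(E)=\Delta E/E .
\end{equation}
A subscript $n$ denotes the term of order $n$ in opacity, so $S_1$, $\Delta E_1$
and $\delta_1$ are the GLV results.

We recall the representation of Ref.~\cite{RC}. The Yukawa dipole potential is a
mixture of Gaussians,
\begin{equation}
\fl v(t,r)=\frac{1-\mu rK_1(\mu r)}{\lambda_g}
=\frac{1}{\lambda_g}\int_0^\infty\dd X\,e^{-X}\left(1-e^{-\mu^2r^2/4X}\right).
\end{equation}
Label a scattering center by its position $t$ and by the energy $a=b(t)/X$. The
density of centers, of total weight $\chi$, and the Poisson average over their
configurations are
\begin{equation}
\fl \dd\rho=\frac{\dd t}{\lambda_g}\,\frac{b}{a^2}\,e^{-b/a}\,\dd a,\qquad
\langle F\rangle=e^{-\chi}\sum_{n\ge0}\frac{1}{n!}\int\dd\rho_1\cdots\dd\rho_n\,
F(1,\ldots,n).
\label{poisson}
\end{equation}
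On any path $r(t)$ we have
$\exp(-\int v\,\dd t)=\langle\exp[-\sum_ja_jr^2(t_j)/2t_j]\rangle$. The path
integral for the spectrum is linear in this factor, and each configuration is a
harmonic oscillator, solved in Ref.~\cite{Arnold1}. The outcome (Sec.~IV of
Ref.~\cite{RC}) is
\begin{equation}
\fl S(\omega)=2\ab\left\langle\ln\left|\det\left(1+\frac{iG}{\omega}\right)\right|\right\rangle,
\qquad G_{jk}=\sqrt{\frac{a_ja_k}{t_jt_k}}\,\min(t_j,t_k).
\label{det}
\end{equation}

Let $e_j$ be the unit vector of $L^2(0,L)$ that equals $t_j^{-1/2}$ on $(0,t_j)$
and vanishes elsewhere. Then $G$ is the Gram matrix of the vectors
$\sqrt{a_j}\,e_j$. Its eigenvalues $\epsilon_k$ are non-negative, and the nonzero
ones are those of $M=\sum_ja_j|e_j\rangle\langle e_j|$. Hence
\begin{equation}
\fl S=\ab\Big\langle\sum_k\ln\Big(1+\frac{\epsilon_k^2}{\omega^2}\Big)\Big\rangle,
\qquad S_1=\ab\int\dd\rho\,\ln\Big(1+\frac{a^2}{\omega^2}\Big).
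\label{spec}
\end{equation}
Integrating over $\omega$ gives
\begin{equation}
\fl \delta=\ab\Big\langle\sum_kH(\epsilon_k/E)\Big\rangle,\qquad
\delta_1=\ab\int\dd\rho\,H(a/E),
\label{delta}
\end{equation}
where $H(y)=\ln(1+y^2)+2y\acot y$. Since $H(0)=0$ and $H'(y)=2\acot y$, the
function $H$ is increasing and concave. In particular, $\delta(E)$ decreases
strictly at every opacity. A maximum of $\Delta E/E$, as discussed in
Ref.~\cite{source}, requires an ingredient omitted here, such as a kinematic cut.

We will also use the standard variation formula for Poisson averages~\cite{LP}.
Replace $\rho$ by $\tau\rho$, and let $D_jF$ be the change of $F$ when a center
$j$ is added. Differentiating the series (\ref{poisson}) gives
\begin{equation}
\frac{\dd^n}{\dd\tau^n}\langle F\rangle_\tau
=\int\dd\rho_1\cdots\dd\rho_n\,\langle D_1\cdots D_nF\rangle_\tau .
\label{vary}
\end{equation}
Every $F$ used below is bounded by a sum over centers of a $\rho$-integrable
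function, so the series is entire in $\tau$. Its Taylor series at $\tau=0$ is the
opacity expansion.

\section*{Bounds on the Energy Loss}

Our main result is that, for every profile, opacity and energy,
\begin{equation}
4\ab\left(1-e^{-\delta_1/4\ab}\right)\;\le\;\delta\;\le\;\delta_1 .
\label{main}
\end{equation}

For the upper bound, diagonalize $G$ by an orthogonal matrix $U$. Then
$a_j=G_{jj}=\sum_kU_{jk}^2\epsilon_k$, and concavity gives
$H(a_j/E)\ge\sum_kU_{jk}^2H(\epsilon_k/E)$. Summing over $j$ and averaging, we
obtain $\delta_1\ge\delta$.

For the lower bound, put $T=\sum_ja_j=\sum_k\epsilon_k$. A concave function that
vanishes at zero is subadditive, so $\delta\ge\ab\langle H(T/E)\rangle$. We claim
that for $y,y'\ge0$
\begin{equation}
H(y+y')\ge H(y)+H(y')-\frac14H(y)H(y').
\label{pair}
\end{equation}
The two sides agree when $y=0$ or $y'=0$. It is therefore enough to compare their
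mixed derivatives, that is, to show
\begin{equation}
\acot y\,\acot y'\ge\frac{2}{1+Y^2},\qquad Y=y+y'.
\label{cot}
\end{equation}
The classical Cusa-Huygens inequality, $\phi\ge3\sin\phi/(2+\cos\phi)$, holds for
$\phi\ge0$ because the derivative of its right side is at most one. It gives
$\acot y\ge3/(y+2V)$, where $V=\sqrt{1+y^2}$. Using $2VV'\le V^2+V'^2$,
$V\le1+y$ and $V'\le1+y'$, we find
\begin{equation}
\fl (y+2V)(y'+2V')\le4+2Y+2Y^2+yy'\le4+2Y+\frac94Y^2\le\frac92(1+Y^2).
\end{equation}
The last step holds because $\frac94Y^2-2Y+\frac12$ has negative discriminant.
This proves (\ref{cot}) and (\ref{pair}). Now let
$g(\tau)=\langle H(T/E)\rangle_\tau$. By (\ref{vary}) and (\ref{pair}),
\begin{equation}
\fl g'(\tau)=\int\dd\rho\,\Big\langle H\Big(\frac{T+a}{E}\Big)-H\Big(\frac TE\Big)\Big\rangle_\tau
\ge\frac{\delta_1}{\ab}\Big(1-\frac{g(\tau)}{4}\Big).
\end{equation}
Integration from $g(0)=0$ to $\tau=1$ completes the proof of (\ref{main}).

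The relative error of the first order is thus at most $\delta_1/8\ab$, however
large the opacity. For a quark with $\alpha_s=0.3$, a first-order loss of $10\%$
implies an all-order loss between $9.0\%$ and $10\%$. A first-order loss of
$20\%$ implies one between $16.5\%$ and $20\%$. The bounds also locate the energy
at which the loss has weakened to a given level $\delta_*<4\ab$. It lies between
the two energies at which $\delta_1$ equals $-4\ab\ln(1-\delta_*/4\ab)$ and
$\delta_*$.

The higher orders can be controlled in a similar way. Define
\begin{equation}
\eta(E)=\int\dd\rho\,\ln(1+a/E).
\end{equation}
This function is $O(|\ln E|)$ at small $E$ and, because of the $1/a^2$ tail of
$\rho$, it is $O(\ln E/E)$ at large $E$. Also $\eta\le\delta_1/2\ab$, since
$H'(y)\ge2/(1+y)$. We show that for every $N\ge1$
\begin{equation}
\Big|\delta-\sum_{n=1}^N\delta_n\Big|\le
\frac{\alpha_sC_R}{N+1}\left[\sqrt2\,\eta(E)\right]^{N+1},
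\label{rem}
\end{equation}
and that the following sum rules hold:
\begin{equation}
\fl \int_0^\infty\dd\omega\,(S-S_1)=0,\qquad
\int_0^\infty\dd\omega\,\omega^{2m}S_n=0\quad(m=0,1,\ldots;\ n\ge2m+2).
\label{sum}
\end{equation}
The case $m=0$ says that higher orders only move energy between gluon
frequencies. It is a non-Abelian counterpart of Bell's sum rule for classical
bremsstrahlung~\cite{Bell}.

Put $F(s)=\sum_k\ln(1+\epsilon_k/s)=\ln\det(1+M/s)$ and $f=\langle F\rangle$, for
$\mathrm{Re}\,s\ge0$, $s\ne0$. Then $S(\omega)=\ab[f(i\omega)+f(-i\omega)]$. In
this half-plane $|s+\epsilon|\ge(|s|+\epsilon)/\sqrt2$ for $\epsilon\ge0$. The
Cauchy-Schwarz inequality in the eigenbasis of $M$ gives
\begin{eqnarray}
\fl |\langle e_j|(s+M)^{-1}|e_k\rangle|&\le&
\sqrt2\,\langle e_j|(|s|+M)^{-1}|e_j\rangle^{1/2}
\langle e_k|(|s|+M)^{-1}|e_k\rangle^{1/2}\nonumber\\
&\le&\sqrt2\,(|s|+a_j)^{-1/2}(|s|+a_k)^{-1/2}.
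\end{eqnarray}
The second line uses $M\ge a_j|e_j\rangle\langle e_j|$ and the fact that inversion
reverses the order of positive operators. Up to a sign,
$\partial^nF/\partial a_1\cdots\partial a_n$ is a sum of products of $n$ such
matrix elements, one product for each of the $(n-1)!$ cyclic orderings of the
centers. Adding center $j$ amounts to raising $a_j$ from zero. Integrating over
these $n$ variables, we obtain
\begin{equation}
|D_1\cdots D_nF|\le(n-1)!\prod_{j=1}^n\sqrt2\,\ln(1+a_j/|s|),
\label{diff}
\end{equation}
whatever other centers are present. Equation~(\ref{vary}) and Taylor's formula
with integral remainder now give
\begin{equation}
\fl |f_n|\le\frac{[\sqrt2\,\eta(|s|)]^n}{n},\qquad
\Big|f-\sum_{n=1}^Nf_n\Big|\le\frac{[\sqrt2\,\eta(|s|)]^{N+1}}{N+1}.
\label{fbound}
\end{equation}
The same bounds make $f$ and $f_n$ analytic for $\mathrm{Re}\,s>0$ and continuous
up to the imaginary axis, with at most powers of a logarithm at $s=0$. We may
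therefore deform the segment from $-iE$ to $iE$ into a semicircle:
\begin{equation}
\delta(E)=\ab\int_{-\pi/2}^{\pi/2}\dd\phi\,e^{i\phi}f(Ee^{i\phi}).
\label{arc}
\end{equation}
The same formula holds order by order. Together with (\ref{fbound}) it proves
(\ref{rem}), and the case $N=1$, $E\to\infty$ gives the first sum rule. For the
others, apply the deformation to $s^{2m}f_n(s)$. The semicircle contributes
$O(E^{2m+1-n}\ln^nE)$, which vanishes as $E\to\infty$ for $n\ge2m+2$.

\section*{The Logarithmic Tail}

For a fixed medium and $E\to\infty$, the all-order energy loss is
\begin{equation}
\fl \Delta E=\alpha_sC_R\int_0^L\dd t\,\frac{\mu^2t}{2\lambda_g}
\left[\ln\frac{2E}{\mu^2t}+1-\gamma_E\right]
-\frac{\ab K}{E}\ln^2\frac{E}{\wb}+O\Big(\frac{\ln E}{E}\Big),
\label{tail}
\end{equation}
where $\gamma_E$ is Euler's constant and
\begin{equation}
K=\int_0^L\dd t\int_0^L\dd t'\,\frac{\mu^2(t)}{2\lambda_g(t)}\,
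\frac{\mu^2(t')}{2\lambda_g(t')}\,[\min(t,t')]^2 .
\end{equation}
The leading logarithm is known~\cite{GLV,Zakharov2,Arnold2}. The new content is
that the constant receives no correction from any higher order, together with
the form of the first correction.

By (\ref{rem}), the orders $n\ge3$ contribute $O(\ln^3E/E^2)$ to $\Delta E$. At
first order, $\delta_1=\ab\int\dd t\,h(b/E)/\lambda_g$ with
$h(y)=\int_0^\infty\dd X\,e^{-X}H(y/X)$. For $0<\mathrm{Re}\,q<1$ we have
$\int_0^\infty\dd y\,y^{-q-1}H(y)=\pi/[q(1-q)\sin(\pi q/2)]$, so
\begin{equation}
\fl h(y)=\int_{\mathrm{Re}\,q=1/2}\frac{\dd q}{2\pi i}\,
\frac{\pi\,\Gamma(1-q)\,y^q}{q(1-q)\sin(\pi q/2)}
=\pi y\Big[\ln\frac1y+1-\gamma_E\Big]+O(y^2\ln y).
\label{mellin}
\end{equation}
The two terms come from the double poles at $q=1$ and $q=2$. This gives the
integral in (\ref{tail}).

At second order, two centers in an otherwise empty medium give
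$D_1D_2F=\ln(1-c^2\beta_1\beta_2)$, with $\beta_j=a_j/(s+a_j)$ and
$c^2=[\min(t_1,t_2)]^2/t_1t_2\le1$. Take $|s|=E$, so that
$|\beta_j|\le\min(1,a_j/E)$. Then
\begin{equation}
|D_1D_2F+c^2\beta_1\beta_2|\le\mathrm{const}\times
\prod_{j=1,2}\ln(1+a_j^2/E^2).
\end{equation}
If one of the $a_j$ is below $E/2$, this follows by expanding the logarithm.
Otherwise it follows from (\ref{diff}). Since $\int\dd\rho\,\ln(1+a^2/E^2)=O(1/E)$,
this remainder contributes $O(1/E^2)$ to $f_2$. The average of $\beta$ over $X$
is $(b/s)e^{b/s}E_1(b/s)=(b/s)[\ln(E/b)+O(1)]$, where $E_1$ is the exponential
integral. Thus $f_2=-K\ln^2(E/\wb)/2s^2+O(\ln E/E^2)$, and (\ref{arc}) gives the
second term of (\ref{tail}).

For a uniform medium $K=\chi^2\wb^2/6$, and
\begin{equation}
\fl \Delta E=\frac{\alpha_sC_R\chi\wb}{2}\left[\ln\frac{E}{\wb}+\frac32-\gamma_E\right]
-\frac{\ab\chi^2\wb^2}{6E}\ln^2\frac{E}{\wb}+O\Big(\frac{\ln E}{E}\Big).
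\end{equation}
Consequently $\delta_1-\delta\simeq2\delta_1^2/3\pi^2\ab$ at high energy. The
general estimate $\delta_1^2/8\ab$ from (\ref{main}) is within a factor of two
of this.

The absence of higher orders from the constant is not special to soft gluons.
For $q\to qg$ with gluon energy fraction $x$, the
spectrum~\cite{Zakharov,Arnold1} is
\begin{equation}
x\frac{\dd I}{\dd x}=w(x)\,S^{(x)}\big(x(1-x)E\big),\qquad w(x)=1-x+\frac{x^2}{2}.
\end{equation}
Here $S^{(x)}$ is the soft spectrum computed with the three-body potential
$\frac12v(r)+\frac12v((1-x)r)-\frac1{18}v(xr)$, for $N_c=3$. We show that the mean
energy carried by the gluon, $E\int_0^1\dd x\,x\,\dd I/\dd x$, is to all orders
\begin{equation}
\fl \Delta E_{\rm quark}=\alpha_sC_F\int_0^L\dd t\,\frac{\mu^2t}{2\lambda_g}
\left[\frac{11}{9}\Lambda-\frac{101}{108}\right]+o(1),\qquad
\Lambda=\ln\frac{2E}{\mu^2t}+1-\gamma_E .
\label{quark}
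\end{equation}

Rescaling $r$ by $\kappa$ rescales $a$ by $\kappa^2$. Hence (\ref{poisson}) and
(\ref{det}) hold with a signed density whose negative part has weight at most
$\chi/18$. The absolute weights in (\ref{poisson}) then sum to at most
$e^{\chi/9}$. Since (\ref{diff}) holds for every configuration, the estimates
(\ref{fbound}) survive, with $\eta$ replaced by $19\eta/18$ and an overall factor
$e^{\chi/9}$. So $S^{(x)}-S^{(x)}_1$ integrates to zero for each $x$, and it is
bounded by a constant times $\eta^2(\omega)$, uniformly in $x$. It is also
continuous in $(x,\omega)$, by dominated convergence in (\ref{poisson}).
Substitute $\omega=xE$ for $x<1/2$ and $\omega=(1-x)E$ for $x>1/2$. Both
integrands are dominated by a multiple of the integrable function
$\eta^2(\omega/2)$. The total contribution of the higher orders therefore tends to
\begin{equation}
\sum_{x=0,1}w(x)\int_0^\infty\dd\omega\,\big[S^{(x)}-S^{(x)}_1\big]=0 .
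\end{equation}

It remains to evaluate the first order. Let
$\ell(y)=\int_0^\infty\dd X\,e^{-X}\ln(1+y^2/X^2)$. It satisfies
$\ell(y)\le\pi y$, $\ell(y)/y\to\pi$ as $y\to0$, and
$\int_0^1\dd u\,\ell(y/u)=h(y)$. We need
\begin{equation}
J_\kappa=\frac{E}{\pi b}\int_0^1\dd x\,w(x)\,
\ell\Big(\frac{\kappa^2b}{x(1-x)E}\Big),\qquad\kappa=1,\ 1-x,\ x .
\end{equation}
Near an endpoint where $\kappa\to1$, take $u=x(1-x)/\kappa^2$ as the variable and
apply (\ref{mellin}). Everywhere else dominated convergence replaces $\ell(y)$ by
$\pi y$. Each endpoint pole of $w\kappa^2/[x(1-x)]$ thus contributes $\Lambda$
times its coefficient, and the function with these poles subtracted is integrated
over $(0,1)$. Up to terms that vanish as $E/b\to\infty$,
\begin{equation}
J_1=\frac32\Lambda-\frac12,\qquad J_{1-x}=\Lambda-\frac{17}{12},\qquad
J_x=\frac12\Lambda-\frac5{12}.
\end{equation}
The combination $\frac12J_1+\frac12J_{1-x}-\frac1{18}J_x$ gives (\ref{quark}). The
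excess $2/9$ in the coefficient of $\Lambda$ comes from $x\to1$. That region
counts as a loss for the quark, though not for the leading parton~\cite{Arnold2}.

\section*{Scaling of the Nuclear Modification}

We return to soft gluons and treat them, as usual, as independent
emissions~\cite{BDMS,SW}. If $\xi$ is their total energy and $\sigma(p)$ is the
parton production spectrum, the suppression factor is
$R(p)=\overline{\sigma(p+\xi)}/\sigma(p)$. The bar denotes the Poisson average
with intensity $S(\omega)\,\dd\omega/\omega$. For every non-negative, decreasing
and convex $\sigma$,
\begin{equation}
R_{\rm GLV}(p)\le R(p)\le R_-(p).
\label{Rbound}
\end{equation}
Here $R_{\rm GLV}$ is computed from $S_1$, and $R_-$ from the explicit spectrum
\begin{equation}
S_-(\omega)=e^{-z}S_1(\omega)+4\ab\left[1-(1+z)e^{-z}\right],\qquad
z=\frac{\delta_1(\omega)}{4\ab}.
\end{equation}

Indeed, $S_-$ is positive, and it is the derivative of $4\ab\omega(1-e^{-z})$. By
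(\ref{main}) it suffices to show that, for two positive spectra,
$\Delta E_A\le\Delta E_B$ at all energies implies $R_A\ge R_B$. Interpolate with
$S_\tau=(1-\tau)S_A+\tau S_B$. The variation formula, now applied to the
emissions, reads
\begin{equation}
\frac{\dd}{\dd\tau}\,\overline{\sigma(p+\xi)}
=-\int_0^\infty\dd\omega\,(S_B-S_A)\,\frac{\varphi(\omega)}{\omega},
\label{interp}
\end{equation}
where $\varphi(\omega)=\overline{\sigma(p+\xi)-\sigma(p+\xi+\omega)}$. The
integral converges because $0\le\varphi\le\min(|\sigma'(p)|\omega,\sigma(p))$.
Since $\varphi$ is concave and vanishes at zero, $\varphi(\omega)/\omega$ decreases
to zero. It can therefore be written as $\int_\omega^\infty\dd m(E)$ with a
positive measure $m$. The right side of (\ref{interp}) is then
$-\int\dd m\,(\Delta E_B-\Delta E_A)\le0$, which proves (\ref{Rbound}).

Vacuum fragmentation, the sum over parton species and the average over
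production points all have positive weights. Thus (\ref{Rbound}) also holds for
the hadronic $R_{AA}$. Shadowing and the EMC effect may be included in $\sigma$ as
long as it stays decreasing and convex. Because $R_{\rm GLV}$ falls as the opacity
grows, a first-order fit, with the other parameters held fixed, cannot
overestimate the opacity.

Next take $\sigma\propto p^{-\nu}$ and a uniform medium. As $p\to\infty$,
\begin{eqnarray}
\fl 1-R(p)&=&\frac{\nu\alpha_sC_R\chi\wb}{2p}
\left[\ln\frac{p}{\wb}+\frac52-2\gamma_E-\psi(\nu+1)\right]\nonumber\\
\fl &&-\frac{\nu(\nu+1)\,\ab\chi^2\wb^2}{36\,p^2}\ln^3\frac{p}{\wb}
+O\Big(\frac{\ln^2p}{p^2}\Big),
\label{Rtail}
\end{eqnarray}
where $\psi$ is the digamma function. To see this, write $(1+\xi/p)^{-\nu}$ as a
Laplace integral. Then
\begin{eqnarray}
\fl R(p)=\int_0^\infty\dd y\,\frac{y^{\nu-1}e^{-y}}{\Gamma(\nu)}\,e^{-\Phi(y/p)},
\label{laplace}\\
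\fl \Phi(u)=\int_0^\infty\frac{\dd\omega}{\omega}\,S(\omega)\,(1-e^{-u\omega})
=u^2\int_0^\infty\dd E\,W(uE)\,\Delta E(E),
\end{eqnarray}
with $W(y)=[1-(1+y)e^{-y}]/y^2$. This weight obeys $W(y)=\frac12+O(y)$,
$W\le y^{-2}$ and $\int_0^\infty\dd y\,y^qW=\Gamma(1+q)/(1-q)$ for $|q|<1$. Hence
$\int W\,\dd y=1$ and $\int W\ln y\,\dd y=1-\gamma_E$. Inserting (\ref{tail}),
\begin{equation}
\fl \Phi(u)=\frac{\alpha_sC_R\chi\wb u}{2}\left[\ln\frac{1}{u\wb}+\frac52-2\gamma_E\right]
-\frac{\ab Ku^2}{6}\ln^3\frac{1}{u\wb}+O(u^2\ln^2u).
\end{equation}
In (\ref{laplace}) the region $y>p/2\wb$ is exponentially small, and
$1-e^{-\Phi}=\Phi+O(\Phi^2)$ elsewhere. The averages of $y$, $y\ln y$ and $y^2$
are $\nu$, $\nu\psi(\nu+1)$ and $\nu(\nu+1)$. This gives (\ref{Rtail}).

We can now test $x_T$ scaling. Consider uniform media $(\chi,\wb)$ and
$(\chi',\wb')$ at collision energies $\sqrt s$ and $\zeta\sqrt s$, with the same
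$\alpha_s$, $C_R$ and $\nu$. Scaling means $R'(\zeta p)=R(p)$. It holds on an
interval of $p$ if and only if
\begin{equation}
\chi'=\chi,\qquad\wb'=\zeta\,\wb .
\label{scaling}
\end{equation}
These conditions are sufficient because $S$ depends on $\omega$ only through
$\omega/\wb$. Conversely, $R(p)=\overline{(1+\xi/p)^{-\nu}}$ is analytic for
$\mathrm{Re}\,p>0$, so equality on an interval extends to all $p>0$. The
$\ln p/p$ terms of (\ref{Rtail}) then require $\chi'\wb'=\zeta\chi\wb$. Once this
holds, what remains is
\begin{equation}
R(p)-R'(\zeta p)=\frac{\nu\alpha_sC_R\chi\wb}{2p}\ln\frac{\chi'}{\chi}
+O\Big(\frac{\ln^2p}{p^2}\Big),
\end{equation}
which forces $\chi'=\chi$.

Even at leading-logarithmic accuracy, therefore, $x_T$ scaling of the tail needs
$\mu^2L^2/\lambda_g$ to grow as $\sqrt s$. Between $200$~GeV and $5.5$~TeV,
$\zeta=27.5$. The increase of the opacity from $4$ to $10$ considered in
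Ref.~\cite{source} supplies a factor $2.5$, and a further factor $11$ would have to
come from $\mu^2L$. The approximate scaling seen there, at finite $p_T$ and with
realistic spectra, is thus not an asymptotic property of the energy loss. The
natural variable is $p_T$ divided by a scale of the medium, as in
Refs.~\cite{BDMS,Arleo}.

\section*{Concluding Remarks}

We examined how radiative energy loss weakens at high $p_T$ when all orders in
opacity are kept. Higher orders do not change the total radiated energy, by
(\ref{sum}). For soft gluons they lower the loss at finite energy, by an amount
bounded in (\ref{main}). The error of the first order is governed by
$\delta_1/\ab$ rather than by $L/\lambda_g$. The logarithmic tail therefore
survives at any opacity, with the constants given in (\ref{tail}), (\ref{quark})
and (\ref{Rtail}).

For the nuclear modification factor we found that the first order gives an upper
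limit on the suppression, and that exact $x_T$ scaling requires
(\ref{scaling}). Raising the opacity alone cannot produce it.

These statements are exact within the stated model, which has fixed coupling,
massless partons, independent emissions and no cut on the gluon transverse
momentum. Kinematic cuts are known to matter at RHIC energies~\cite{HC}, and we
have not shown that the bounds persist with them. For this reason we do not quote
a revised opacity for the LHC. The cut-dependent formula of Ref.~\cite{RC} is a
natural starting point for that extension.

\end{document}
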